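\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\spw}{spw}
\DeclareMathOperator{\fvs}{fvs}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\emph}{\textbf}

\title{Excluding a planar graph in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marshall and Wood (JGT, 2015) asked for which integers $k$ and graphs $H$ the $k$-connected
$H$-minor-free graphs have bounded pathwidth. For planar $H$ with feedback vertex set number
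$\tau\geq 1$, we show that $k=\tau+2$ is enough. Connectivity $\tau$ is never enough, and for
every $\tau$ there is a graph $H$ for which $\tau+1$ is not enough.

We deduce this from an exact characterization. For every $k$ we describe $k$ classes of graphs,
obtained by adding apex vertices to plane graphs with few layers, such that a minor-closed class
consists of $(<k)$-clique-sums of graphs of bounded pathwidth if and only if it includes none of
them. The case $k=1$ is the excluded forest theorem of Robertson and Seymour. The case $k=2$ is
the theorem of Dang and Thomas on apex-forests and outerplanar graphs, conjectured by Seymour.

\medskip
\noindent{\bf Keywords:} Graph minor, pathwidth, connectivity, clique-sum, feedback vertex set.
\end{abstract}

\bigskip

Robertson and Seymour~\cite{GM1} proved that the $H$-minor-free graphs have bounded pathwidth
exactly when $H$ is a forest. Under a connectivity assumption, large pathwidth forces more minors.
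In 1993, Seymour asked whether every $2$-connected graph of large enough pathwidth has a given
apex-forest or a given outerplanar graph as a minor. Dang and Thomas~\cite{DT} showed that it does,
and Huynh, Joret, Micek, and Wood~\cite{HJMW} gave another proof, with a polynomial bound.
Dang~\cite{Dang} extended the result to $3$-connected and $4$-connected graphs.

For arbitrary connectivity, Marshall and Wood~\cite{MW} proved that $(k+1)$-connected graphs without
$k$ disjoint long cycles have bounded pathwidth. They asked for which $k$ and $H$ the $k$-connected
$H$-minor-free graphs have bounded pathwidth. Let $g(H)$ be the least such $k$. They observed that
$g(H)\geq\fvs(H)+1$ if $H$ has a cycle, where $\fvs(H)$ is the least number of vertices whose deletion
leaves a forest. We show that for planar graphs this is never off by more than one.

\begin{theorem}\label{thm:planar}
For every planar graph $H$ with a cycle,
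\[
\fvs(H)+1\leq g(H)\leq\fvs(H)+2 .
\]
Both values are attained for every positive value of $\fvs(H)$.
\end{theorem}

To our knowledge, no upper bound in terms of $\fvs(H)$ alone was known.
Theorem~\ref{thm:planar} comes from a structure theorem, which needs three definitions.

The \emph{$k$-sum pathwidth} $\spw_k(G)$ is the least $p$ such that $G$ has a tree decomposition of
adhesion less than $k$ whose torsos have pathwidth at most $p$. Thus $G$ is built from graphs of
pathwidth at most $p$ by $(<k)$-clique-sums. A graph is \emph{$(k,q)$-unbreakable} if every separation
$(A,B)$ of order less than $k$ has $|A\setminus B|\leq q$ or $|B\setminus A|\leq q$. In particular,
$k$-connected graphs are $(k,0)$-unbreakable.

The \emph{outer vertices} of a plane graph are those on its unbounded face. A plane graph is
\emph{$0$-layered} if it is empty, \emph{$1$-layered} if it is a forest, and \emph{$(d+2)$-layered} if
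deleting its outer vertices leaves a $d$-layered plane graph. So $2b$-layered means $b$-outerplanar,
and $d$-layered implies $(d+1)$-layered. For $a\geq0$ and $j\geq1$, let $\cL(a,j)$ be the class of graphs
$H$ with a set $X$ of at most $a$ vertices such that $H-X$ has a $j$-layered drawing in which all
neighbors of $X$ are outer vertices.

\begin{theorem}\label{thm:main}
For every positive integer $k$ and every minor-closed class $\cC$, the following statements are
equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\cC$ has bounded $k$-sum pathwidth.
\item For every $q$, the $(k,q)$-unbreakable graphs in $\cC$ have bounded pathwidth.
\item $\cL(k-j,j)\not\subseteq\cC$ for every $j\in\{1,\dots,k\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:connected}
Let $H_j\in\cL(k-j,j)$ for $j\in\{1,\dots,k\}$. Every $k$-connected graph of large enough pathwidth
has one of $H_1,\dots,H_k$ as a minor.
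\end{corollary}

The classes $\cL(0,1)$, $\cL(1,1)$ and $\cL(0,2)$ are the forests, the apex-forests and the outerplanar
graphs. So Corollary~\ref{cor:connected} extends the answer to Seymour's question to all $k$; we know
of no such result for $k\geq5$. Theorem~\ref{thm:main} also answers the question of Marshall and Wood
exactly, for all $H$, once separations with a side of bounded size are tolerated: (2) holds for the
$H$-minor-free graphs if and only if each of the $k$ classes has a member containing $H$ as a minor.

We will see that a planar graph $H$ satisfies this condition for $k=\fvs(H)+2$. This gives the
following refinement of the Grid-Minor Theorem~\cite{GM5}.

\begin{corollary}\label{cor:sum}
For every planar graph $H$ there is an integer $p$ such that every $H$-minor-free graph has a tree
decomposition of adhesion at most $\fvs(H)+1$ whose torsos have pathwidth at most $p$.
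\end{corollary}

Our method comes from Rambaud's work on excluded rectangular grids~\cite{Rambaud}. There, a graph is
cut along linked separations whose sides are nice, meaning that equal-sized subsets of the boundary
can be linked inside them. Disjoint paths crossed by many connected subgraphs then give a minor
$S\square P_N$ for a tree $S$, whose rows can be rearranged by token sliding. We apply this scheme to a
branching family of separations. Such families go back to the cascades of Dang and Thomas~\cite{DT},
whose name we borrow.

The closest result valid for all $k$ is due to Geelen and Joeris~\cite{GJ}, who found the obstructions
to being a $(<k)$-clique-sum of graphs of bounded size. In their generalized wheels, as in our classes,
an apex contributes one to the connectivity and a cycle contributes two. Structure theorems lying
between those of~\cite{GM1} and~\cite{GM5} are also the subject of a recent project of Chudnovsky,
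Codsi, Divoux, Seymour, and Yepremyan~\cite{CCDSY}, which begins with series-parallel graphs.

\paragraph*{Outline of the paper.}
Section~\ref{sec:outline} sketches the argument and Section~\ref{sec:prelim} collects the tools.
Section~\ref{sec:easy} proves the two easy implications of Theorem~\ref{thm:main}.
Sections~\ref{sec:cascade} to~\ref{sec:caps} prepare the third one, which is proved in
Section~\ref{sec:main}. Theorem~\ref{thm:planar} and Corollary~\ref{cor:sum} are derived in
Section~\ref{sec:planar}, and Section~\ref{sec:conclusion} says what remains open.

\section{Outline of the proof}\label{sec:outline}

We may assume that the treewidth is bounded. If $\spw_k(G)$ is large, then $G$ has a tall binary tree
minor rooted in a highly connected set. Around this tree we find nested connected regions, indexed by
a binary tree, with boundaries of bounded size. Making this size $m$ as small as possible forces the
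boundaries to be linked and the regions to be nice. Connectivity gives $m\geq k$.

Between a region and its two children, the three boundaries can be covered by disjoint connected sets,
each joining two or three of them. Niceness lets us route paths through any unused region, so these
sets can be assembled consistently. We obtain a set $I$ of vertices adjacent to all regions, $\alpha$
disjoint trees, and $\beta$ disjoint paths visiting all regions from left to right, with
$|I|+\alpha+2\beta=m$.

The paths are the rows of a ladder whose columns are regions. If $\alpha\geq1$, one tree is attached to
this ladder, and the others are contracted into apex vertices. If $\alpha=0$, the original binary tree
provides nested chords. Finally, each row of the ladder is traded for two layers of a plane graph.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A set $R$ of vertices is \emph{connected} if it is
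nonempty and induces a connected subgraph, and $N(R)$ is the set of its neighbors outside $R$.
A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and
$B\setminus A$; its order is $|A\cap B|$. A set $W$ is \emph{$k$-connected in $G$} if any two of its
$k$-subsets are joined by $k$ disjoint paths of $G$.

The complete binary tree $\BB_h$ has as nodes the binary words of length at most $h$. Its root is the
empty word $\varepsilon$, and an inner node $u$ has left child $u0$ and right child $u1$. We write
$u\preceq v$ if $u$ is a prefix of $v$. An \emph{embedding} of $\BB_n$ in $\BB_h$ is a map $\varphi$ with
$\varphi(u)c\preceq\varphi(uc)$ for all inner nodes $u$ and $c\in\{0,1\}$. The next lemma is folklore.

\begin{lemma}\label{lem:ramsey}
If the nodes of $\BB_{cn}$ are colored with $c$ colors, then some embedding of $\BB_n$ has a
monochromatic image. If only the leaves are colored, then some embedding maps all leaves to leaves of
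one color.
\end{lemma}
\begin{proof}
We show by induction that height $n_1+\dots+n_c$ gives, for some $i$, an embedding of $\BB_{n_i}$ in color
$i$. Say the root has color $1$. If $n_1=0$ we are done. Otherwise apply induction to both subtrees with
$n_1-1$ in place of $n_1$, and add the root if both return color $1$. For the second statement, give each
node the color of a leaf below it, and move the images of the leaves down.
\end{proof}

\subsection{Graph minors and tree decompositions}
A \emph{model} of $H$ in $G$ is a family of disjoint connected sets $(B_x\mid x\in V(H))$ with an edge
between $B_x$ and $B_y$ whenever $xy\in E(H)$. It is \emph{$W$-rooted} if every $B_x$ meets $W$.
The \emph{adhesion sets} of a tree decomposition are the intersections of adjacent bags, and its
\emph{adhesion} is their largest size. The \emph{torso} of a bag $W_x$ is $G[W_x]$ with the adhesion sets
at $x$ made into cliques. We use the following known results.

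\begin{theorem}[Robertson and Seymour~\cite{GM5}]\label{thm:grid}
If $H$ is planar, then the $H$-minor-free graphs have bounded treewidth.
\end{theorem}

\begin{theorem}[Hodor, La, Micek, and Rambaud~\cite{HLMR}]\label{thm:rooted}
Let $F$ be a nonempty forest. If $G$ has no $W$-rooted model of $F$, then there are a set $W'\supseteq W$
and a path decomposition of $G[W']$ of width at most $2|V(F)|-2$ such that the neighborhood of every
component of $G-W'$ lies in a bag.
\end{theorem}

Given a set of terminal vertices, the \emph{element-connectivity} of two terminals is the largest number
of paths between them that pairwise share no edge and no non-terminal. The next theorem extends a result
of Hind and Oellermann~\cite{HO}.

\begin{theorem}[Chekuri and Korula~\cite{CK}]\label{thm:element}
Let $e$ be an edge between two non-terminals. Then deleting $e$ preserves the element-connectivity of
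all pairs of terminals, or contracting $e$ does.
\end{theorem}

\begin{lemma}[Folklore]\label{lem:balanced}
If $\tw(G)<t$ and $\mathcal F$ is a family of disjoint connected sets, then there is a set $Y$ of at most
$t$ vertices such that no component of $G-Y$ contains more than half of the members of $\mathcal F$.
\end{lemma}
\begin{proof}
The connected sets containing more than half of the members pairwise intersect. By the Helly property
of subtrees, one bag of an optimal tree decomposition meets them all.
\end{proof}

The following properties of extremal tree decompositions are also known; see Erde and
Wei\ss auer~\cite{EW}.

\begin{lemma}\label{lem:atomic}
Every graph $G$ has a tree decomposition of adhesion less than $k$ such that, for every bag $W_x$,
\begin{enumerate}[label=(\alph*)]
\item $W_x$ is $k$-connected in $G$, and
\item any two distinct vertices of an adhesion set at $x$ have neighbors in a common component of $G-W_x$.
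\end{enumerate}
\end{lemma}
\begin{proof}
Among the tree decompositions of adhesion less than $k$, take one that minimizes
$(s_{|V(G)|},\dots,s_0)$ lexicographically, where $s_i$ is the number of bags of size $i$. Every such
decomposition satisfies (a), by the argument of Bellenbaum and Diestel~\cite{BD}; a proof is given
in~\cite[Section~6]{Rambaud}.

Suppose that (b) fails for $v,w\in A=W_x\cap W_y$. Let $U$ be the union of the bags on the side of $y$,
minus $A$. Let $U_1$ be the union of the components of $G[U]$ adjacent to $v$, and put
$V_1=U_1\cup(A\setminus\{w\})$ and $V_2=(U\setminus U_1)\cup(A\setminus\{v\})$. Replace the side of $y$ by two
copies attached to $x$, with bags intersected with $V_1$ and $V_2$ respectively. This is a tree
decomposition of adhesion less than $k$.

Call an old bag on that side split if it lies in neither $V_i$; the bag $W_y$ is split. A split bag is
replaced by two smaller bags. Any other is replaced by itself and a subset of $A\setminus\{v,w\}$. If $i$
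is the largest size of a split bag, then $s_i$ decreases and $s_{i'}$ is unchanged for $i'>i$, a
contradiction.
\end{proof}

\section{$\cL(k-j,j)$ has unbounded $k$-sum pathwidth}\label{sec:easy}

The two results of this section are the implications (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3) of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:unbreakable}
If $G$ is $(k,q)$-unbreakable, then $\pw(G)\leq\spw_k(G)+q$.
\end{lemma}
\begin{proof}
In a decomposition witnessing $\spw_k(G)$, direct every edge away from a side having at most $q$ vertices
outside the adhesion set. Take a sink $x$ and an optimal path decomposition of its torso. Each adhesion
set at $x$ is a clique of the torso, so it lies in a bag. For each edge at $x$, insert next to such a bag
a copy of it, enlarged by the at most $q$ vertices behind that edge.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $j\in[k]$, the class $\cL(k-j,j)$ contains $(k,k^2+2k)$-unbreakable graphs of arbitrarily large
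pathwidth.
\end{proposition}
\begin{proof}
Let $h$ be large and $b=\lfloor j/2\rfloor$. If $j\geq2$, draw $P_b\square C_N$ as $b$ concentric cycles
joined by $N$ radial paths, called columns. For even $j$, take $N=|V(\BB_h)|$ and add noncrossing chords
inside the innermost cycle so as to obtain $\BB_h$ as a subgraph. For odd $j$, take $N=2^h$ and draw
$\BB_h$ inside the innermost cycle, with the vertices of this cycle as leaves. Then add $k-j$ vertices
adjacent to the whole outermost cycle. If $j=1$, take $\BB_h$, call its leaves columns, and add $k-1$
vertices adjacent to all leaves. The resulting graph lies in $\cL(k-j,j)$ and contains $\BB_h$, so its
pathwidth tends to infinity with $h$.

Any two columns are joined by $k$ paths that are disjoint outside these columns: $k-j$ through the added
vertices, $2b$ along the cycles, and one through the tree if $j$ is odd. So if $(A,B)$ is a separation of
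order less than $k$, all columns avoiding $A\cap B$ lie on one side, say in $A\setminus B$. Then
$F=B\setminus A$ meets fewer than $k$ columns, in fewer than $k^2$ vertices.

The set $F'$ of the other vertices of $F$ is empty if $j$ is even, and consists of inner nodes of the tree
if $j$ is odd. It has at least $|F'|$ children outside $F'$, each of which is in $A\cap B$ or is a leaf in
$F$. Hence $|F'|<2k$.
\end{proof}

\section{Finding a regular cascade}\label{sec:cascade}

Let $W\subseteq V(G)$. A \emph{cascade} of height $h$ in $(G,W)$ consists of connected sets $R_u$, called
\emph{regions}, and sets $B_u\subseteq R_u$, for $u\in V(\BB_h)$, such that
\begin{enumerate}[label=(c\arabic*)]
\item for every inner node $u$, the sets $R_{u0}$ and $R_{u1}$ are disjoint nonadjacent subsets of $R_u$, and
\item $(B_u)_u$ is a $W$-rooted model of $\BB_h$.
\end{enumerate}
Its \emph{order} is $\max_u|N(R_u)|$. An embedding $\varphi$ gives a \emph{subcascade} with regions
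$R_{\varphi(u)}$. The branch set of $u$ in it is the union of $B_{\varphi(u)}$ and, if $u$ is an inner node,
all $B_w$ with $\varphi(u)\preceq w\prec\varphi(uc)$ for some $c$.

\begin{lemma}\label{lem:first}
If $\tw(G)<t$ and $G$ has a $W$-rooted model $(A_w)_w$ of $\BB_{4th}$, then $(G,W)$ has a cascade of height
$h$ and order at most $4t$.
\end{lemma}
\begin{proof}
Let $T_v=\bigcup_{w\succeq v}A_w$. For every $u\in V(\BB_h)$ we choose a node $f(u)$ of depth $4t|u|$ and a
connected set $R_u\supseteq T_{f(u)}$ with $|N(R_u)|\leq4t$. We start with $f(\varepsilon)=\varepsilon$ and the
component of $G$ containing the model.

Given $f(u)$ and $R_u$, apply Lemma~\ref{lem:balanced} to the singletons of $N(R_u)$, obtaining $Y_1$. Apply
it also to the $2^{4t}>4t$ sets $T_v$ with $v$ exactly $4t$ levels below $f(u)$, obtaining $Y_2$. Every
component of $G[R_u]-(Y_1\cup Y_2)$ has at most $2t$ neighbors in $Y_1\cup Y_2$, and at most $2t$ others by
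the choice of $Y_1$. More than half of the sets $T_v$ avoid $Y_1\cup Y_2$, so two of them lie in different
components. These define $f(u0),f(u1)$ and $R_{u0},R_{u1}$.

Finally, let $B_u$ be the union of $A_{f(u)}$ and all $A_w$ with $f(u)\preceq w\prec f(uc)$ for some $c$.
\end{proof}

A cascade of order $m$ is \emph{regular} if there is a set $I$ such that, with $X_u=N(R_u)\setminus I$,
\begin{enumerate}[label=(r\arabic*)]
\item $|N(R_u)|=m$ and $I\subseteq N(R_u)$ for every $u$;
\item for every inner node $u$, the sets $R_{u0}\cup X_{u0}$ and $R_{u1}\cup X_{u1}$ are disjoint subsets of $R_u$;
\item for every inner node $u$ and every $c$, there are $|X_u|$ disjoint $(X_u,X_{uc})$-paths in
$G[(R_u\cup X_u)\setminus R_{uc}]$; and
\item for every $u$ and all disjoint $Z_1,Z_2\subseteq X_u$ of equal size, there are $|Z_1|$ disjoint
$(Z_1,Z_2)$-paths whose interiors are nonempty and lie in $R_u$.
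\end{enumerate}
Property (r4) is the niceness condition of~\cite[Section~5]{Rambaud}. If the height is positive, then the
sets $X_u$ are nonempty, because $R_0$ has a neighbor in the connected set $R_\varepsilon$.

\begin{lemma}\label{lem:regular}
Let $\cP$ be a set of pairs $(G,W)$ with $\tw(G)<t$ and $W$ $k$-connected in $G$. Suppose that for every $h$,
some pair has a $W$-rooted model of $\BB_h$. Then there is $m\geq k$ such that the pairs in $\cP$ have regular
cascades of order $m$ and arbitrarily large height.
\end{lemma}
\begin{proof}
All cascades in this proof are in pairs from $\cP$. By Lemma~\ref{lem:first}, there is a least $m$ such that
cascades of order at most $m$ have unbounded height. Call such a cascade \emph{tight} if $|N(R)|\geq m$ for
every connected set $R\subseteq R_\varepsilon$ that contains the region of a leaf. In a tight cascade
$|N(R_u)|=m$ for all $u$, and all subcascades are tight.

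We first show that tight cascades of every height $h$ exist. Suppose not, and take a cascade of order at
most $m$ and height $(h+1)(n+1)$. For every node $w$ with at least $h$ levels below it, there are a node
$v(w)$ exactly $h$ levels below $w$ and a connected set $R'_w$ with
\[
R_{v(w)}\subseteq R'_w\subseteq R_w\qquad\text{and}\qquad|N(R'_w)|<m.
\]
Define an embedding of $\BB_n$ by $\varphi(\varepsilon)=v(\varepsilon)$ and $\varphi(uc)=v(\varphi(u)c)$. In the
subcascade, replace each region $R_{v(w)}$ by $R'_w$. The inclusions above preserve (c1) and (c2). We get a
cascade of height $n$ and order less than $m$ for every $n$, contradicting the choice of $m$.

Next, let $a$ be the largest integer such that there are arbitrarily tall tight cascades with $a$ vertices
common to all sets $N(R_u)$. Fix $n$ such that no tight cascade of height $n$ has $a+1$ such vertices. Take a
very tall tight cascade with a common set $I$ of size $a$.

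Every node $w$ with at least $mn$ levels below it has a descendant $w'$, at most $mn$ levels lower, with
$X_{w'}\cap X_w=\emptyset$. Indeed, otherwise we could color each of these descendants by a vertex of
$X_{w'}\cap X_w$, and Lemma~\ref{lem:ramsey} would contradict the choice of $n$. As
$N(R_{w'})\subseteq R_w\cup N(R_w)$, we have $X_{w'}\subseteq R_w$. So the embedding
$\varphi(\varepsilon)=\varepsilon$, $\varphi(uc)=(\varphi(u)c)'$ gives a tight cascade satisfying (r1) and (r2),
as tall as we wish. We check that it becomes regular when its last $m$ levels are dropped.

For (r3), let $J=G[(R_u\cup N(R_u))\setminus R_{uc}]$. Suppose that a set $Y\subseteq V(J)$ of size less than
$m$ meets all $(N(R_u),N(R_{uc}))$-paths of $J$. The component of $G-Y$ containing $R_{uc}$ then avoids
$N(R_u)$. So it lies in $R_u$ and has fewer than $m$ neighbors, contradicting tightness. By Menger's Theorem,
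$J$ has $m$ disjoint such paths. Those meeting $I$ are single vertices, and the others are as required.

For (r4), consider $G[R_u\cup Z_1\cup Z_2]$ without the edges inside $Z_1\cup Z_2$. Suppose that a set $Y$ with
$|Y|<|Z_1|$ meets all its $(Z_1,Z_2)$-paths. There are at least $2^m$ leaves below $u$, so the region of one of
them avoids $Y$. Let $R$ be the component of $G[R_u]-Y$ containing this region. It cannot have neighbors in
both $Z_1\setminus Y$ and $Z_2\setminus Y$. So $N(R)\subseteq Y\cup(N(R_u)\setminus Z_i)$ for some $i$, again
contradicting tightness. Menger's Theorem gives (r4).

Finally, $R_0$ and $R_1$ each contain $k$ vertices of $W$ by (c2). They are joined by $k$ disjoint paths, all
meeting $N(R_0)$. Hence $m\geq k$.
\end{proof}

\section{Finding strands and trees}\label{sec:strands}

We first describe what lies between a region and its two children.

\begin{lemma}\label{lem:connectors}
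Let $u$ be an inner node of a regular cascade, and let $U_u=(R_u\cup X_u)\setminus(R_{u0}\cup R_{u1})$. There
are disjoint connected subsets of $U_u$ covering $X_u\cup X_{u0}\cup X_{u1}$, each of which meets at least two
of the sets $X_u,X_{u0},X_{u1}$ and has at most one vertex in each of them.
\end{lemma}
\begin{proof}
Let $\mu=|X_u|$. Add to $G[U_u]$ three terminals $x,y,z$ with neighborhoods $X_u,X_{u0},X_{u1}$. Take the paths
from $X_u$ to $X_{u0}$ given by (r3). In each path that enters $R_{u1}$, replace the part between its first and
last vertices in $X_{u1}$ by a passage through $z$. This shows that $x$ and $y$ have element-connectivity
$\mu$. By symmetry, so do $x$ and $z$.

Apply Theorem~\ref{thm:element} until no two non-terminals are adjacent. The non-terminals now correspond to
disjoint connected subsets of $U_u$. Every terminal is an end of $\mu$ element-disjoint paths to another
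terminal. So it has $\mu$ distinct non-terminal neighbors, each adjacent to a second terminal. Since
$X_u,X_{u0},X_{u1}$ have size $\mu$, the sets corresponding to these neighbors are as required.
\end{proof}

We call these sets the \emph{connectors} at $u$. A connector is \emph{triple} if it meets all three sets.
Otherwise it is \emph{left}, \emph{right} or \emph{middle} according as it misses $X_{u1}$, $X_{u0}$ or $X_u$.
Since the three sets have equal size, there are equally many left, right and middle connectors.

\begin{lemma}\label{lem:strands}
Let $h\geq1$. A regular cascade of order $m$ and height greater than $2h\cdot3^m$ has a subcascade of height
$h$ with the following property. There are $\beta$ paths, called \emph{strands}, and $\alpha$ models of $\BB_h$,
all pairwise disjoint and disjoint from $I$, such that $|I|+\alpha+2\beta=m$ and
\begin{enumerate}[label=(\alph*)]
\item every strand meets every region $R_u$ in a nonempty subpath, and visits $R_{u0}$ before $R_{u1}$ if $u$
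is an inner node; and
\item the models avoid the regions of the leaves, and in each model the branch set of a leaf $u$ is a vertex
of $X_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every inner node $w$ we define a family $\mathcal Q_{w,0}$ of $|X_w|$ disjoint $(X_w,X_{w0})$-paths. A path
starting in a triple or left connector stays in that connector. The other paths follow the right connectors
to $X_{w1}$, cross $R_{w1}$ to the middle connectors using (r4), and follow these to $X_{w0}$. Define
$\mathcal Q_{w,1}$ symmetrically. Except for their first vertices, the paths of $\mathcal Q_{w,c}$ lie in
$R_w\setminus R_{wc}$.

Give distinct labels to the vertices of $X_\varepsilon$, and carry the labels to every $X_w$ along these paths.
Let $\mathsf T_w,\mathsf L_w,\mathsf R_w$ be the sets of labels of the vertices of $X_w$ in triple, left and right
connectors at $w$. In each of these connectors, all vertices of $X_w\cup X_{w0}\cup X_{w1}$ have the same label.
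So the middle connectors join the vertices of $X_{w0}$ with labels in $\mathsf R_w$ to the vertices of $X_{w1}$
with labels in $\mathsf L_w$.

By Lemma~\ref{lem:ramsey}, there is an embedding of $\BB_{2h}$ into the inner nodes on whose image
$(\mathsf T_w,\mathsf L_w,\mathsf R_w)$ is a constant $(\mathsf T,\mathsf L,\mathsf R)$. Composing it with the map
that doubles every letter, we get an embedding $\varphi$ of $\BB_h$ with $\varphi(uc)\neq\varphi(u)c$.
Concatenating the families $\mathcal Q$ from $\varphi(u)c$ down to $\varphi(uc)$ gives disjoint label-preserving
paths of positive length from $X_{\varphi(u)c}$ to $X_{\varphi(uc)}$. Append them to the connectors at
$\varphi(u)$.

From now on, indices refer to the subcascade, and $X_u[\mathsf L]$ is the set of vertices of $X_u$ with labels in
$\mathsf L$. The extended connectors at $u$ are disjoint subsets of $U_u$. Two sets $U_u$ and $U_v$ meet only if
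one node, say $v$, is a child of the other, and then only in $X_v$. Let $\alpha=|\mathsf T|$ and
$\beta=|\mathsf L|=|\mathsf R|$.

Every label in $\mathsf T$ gives a model of $\BB_h$. The branch set of an inner node $u$ is the extended triple
connector with this label, without its two vertices in $X_{u0}\cup X_{u1}$. It is connected because these two
vertices are ends of appended paths. The branch set of a leaf $u$ is the vertex of $X_u$ with this label.

Finally, we build $\beta$ disjoint paths from $X_u[\mathsf L]$ to $X_u[\mathsf R]$ with nonempty interiors in $R_u$,
from the leaves up. At a leaf, use (r4). At an inner node $u$, follow
\[
X_u[\mathsf L]\to X_{u0}[\mathsf L]\to X_{u0}[\mathsf R]\to X_{u1}[\mathsf L]\to X_{u1}[\mathsf R]\to X_u[\mathsf R],
\]
using in turn the left connectors, the paths of $u0$, the middle connectors, the paths of $u1$, and the right
connectors. The paths obtained at the root avoid the models and satisfy (a).
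\end{proof}

\section{Capped ladders}\label{sec:caps}

In this section, $\cC$ is a minor-closed class. Let $S$ be a tree and let $\psi\colon[a]\to V(S)$. The
\emph{ladder} of type $(S,\psi)$ with $N$ columns is the Cartesian product $S\square P_N$, on $V(S)\times[N]$,
together with \emph{hubs} $z_1,\dots,z_a$, where $z_i$ is adjacent to $(\psi(i),p)$ for all $p\in[N]$. The
vertices of $S$ index its \emph{rows}.

A \emph{cap} is a plane graph $K$ in the closed upper half-plane that meets the horizontal axis exactly in
$N\geq1$ vertices, its \emph{feet}, numbered from left to right. Let $K^\circ$ be $K$ without its feet. The cap
is $d$-layered if $K^\circ$ is. A \emph{leg} is an edge between $K^\circ$ and a foot. For $r\in V(S)$, let
$\Lambda(S,\psi,r,K)$ be obtained from $K$ and the ladder with $N$ columns by identifying foot $p$ with $(r,p)$
for every $p$. We call $(S,\psi,r)$ \emph{$d$-universal} if $\Lambda(S,\psi,r,K)\in\cC$ for every $d$-layered
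cap $K$.

A cap is \emph{simple} if its feet have degree at most one and every outer vertex of $K^\circ$ has a leg.

\begin{observation}\label{obs:simple}
It is enough to check $d$-universality on simple caps.
\end{observation}
\begin{proof}
Split every foot into consecutive feet of degree at most one. If an outer vertex of $K^\circ$ has no leg, follow
an arc from it to the axis that avoids the rest of $K^\circ$. If the arc hits an edge incident with a foot,
continue alongside that edge instead. This draws a leg to a new foot. Both operations keep $K^\circ$, and are
undone in $\Lambda$ by deleting edges and contracting consecutive columns together.
\end{proof}

If we contract one leg at every outer vertex of $K^\circ$ in a simple $(d+2)$-layered cap $K$, sliding these
vertices onto the axis, we obtain a $d$-layered cap $K^-$ with the same feet. This is how rows are traded for
layers.

\begin{lemma}\label{lem:peel}
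If $(S,\psi,r)$ is $d$-universal and has $a$ hubs, then $\cL(a,d+2|V(S)|)\subseteq\cC$.
\end{lemma}
\begin{proof}
We use induction on $|V(S)|$. First let $|V(S)|=1$, and let $H\in\cL(a,d+2)$ with its set $X$. Subdivide the
edges inside $X$, and draw the new vertices as isolated outer vertices of $H-X$. We may assume that $H-X$ is
nonempty. Place it above the axis and give each outer vertex one leg, obtaining a simple cap $K$. Then $K^-$ is
a drawing of $H-X$ in which all neighbors of $X$ are feet. The hubs of $\Lambda(S,\psi,r,K^-)$ are adjacent to
all feet, so this graph contains $H$.

Now let $s$ be a neighbor of $r$. Contract $rs$ into a vertex called $s$, obtaining $S'$ and $\psi'$. It suffices
to show that $(S',\psi',s)$ is $(d+2)$-universal. Let $K$ be a simple $(d+2)$-layered cap, and let $K'$ be $K^-$
with an isolated foot inserted after every foot. We give a model of $\Lambda(S',\psi',s,K)$ in
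$\Lambda(S,\psi,r,K')\in\cC$.

Represent each ladder vertex $(x,p)$ by $\{(x,2p-1),(x,2p)\}$, and add $(r,2p)$ to the branch set of $(s,p)$. If a
leg from a vertex $v$ to foot $p$ was contracted, represent $v$ by $(r,2p-1)$. Otherwise add $(r,2p-1)$ to the
branch set of $(s,p)$ too. The hubs and the other vertices of $K^\circ$ represent themselves. The even columns
provide the edges of $S'$ and the edges to the hubs. A contracted leg is represented by the edge
$(r,2p-1)(s,2p-1)$, and every other edge of $K$ by an edge of $K'$.
\end{proof}

We need two sources of universality. In the first, $\BB_n$ is drawn as a cap whose feet are its leaves.

\begin{lemma}\label{lem:odd}
If $\Lambda(S,\psi,r,\BB_n)\in\cC$ for arbitrarily large $n$, then $(S,\psi,r)$ is $1$-universal.
\end{lemma}
\begin{proof}
A simple $1$-layered cap is a forest. By subdividing edges and adding vertices and edges, extend it to a plane
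tree, rooted above the rest of the drawing, in which the feet are leaves. For large $n$, this ordered tree has a
model in $\BB_n$ in which its leaves are represented by single leaves, in the same left-to-right order. Delete
the legs at the leaves of $\BB_n$ that represent no foot, and contract their columns into neighboring columns.
\end{proof}

A matching $M$ on $[N]$ is \emph{noncrossing} if the intervals spanned by its pairs are pairwise nested or
disjoint. For $r,r'\in V(S)$, let $\Lambda(S,\psi,r,r',M)$ be the ladder with $N$ columns together with a
\emph{chord} from $(r,p)$ to $(r',p')$ for every pair $p<p'$ of $M$. We bring both ends of the chords onto the same
row by token sliding, as in~\cite[Section~8]{Rambaud}.

\begin{lemma}\label{lem:even}
If $\Lambda(S,\psi,r,r',M)\in\cC$ for all noncrossing matchings $M$, then $(S,\psi,r)$ is $0$-universal.
\end{lemma}
\begin{proof}
The simple $0$-layered caps are the noncrossing matchings, so we may assume $r\neq r'$. Let
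$r=r_0,r_1,\dots,r_e=r'$ be the path between them in $S$.

A \emph{block} consists of consecutive columns $0,\dots,e+1$ and a chord from $(r_0,0)$ to $(r_e,e+1)$. Route
$|V(S)|$ disjoint paths through a block as follows. The path entering in row $r_0$ takes the chord. For
$i\in[e]$, the path entering in row $r_i$ moves to row $r_{i-1}$ in column $i$. The others stay in their rows.
So a block permutes the rows by a cycle of length $e+1$ that sends $r$ to $r'$.

Let $M$ be a noncrossing matching on $[N]$. For every pair $p<p'$ of $M$, insert right after column $p'$ one block,
one column $p^*$, and $e$ further blocks. The pairs $pp^*$ and the pairs of extreme columns of the blocks form a
noncrossing matching $M'$. In $\Lambda(S,\psi,r,r',M')$, start a path in every row, and follow the rows outside
the blocks and the routing above inside them. At each original column, every path is in its initial row. At each
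column $p^*$, the path that started in row $r$ is in row $r'$. Contracting the inserted part of every path onto
the preceding original column gives $\Lambda(S,\psi,r,r,M)$ as a minor.
\end{proof}

\section{Classes including no $\cL(k-j,j)$ have bounded $k$-sum pathwidth}\label{sec:main}

\begin{proposition}\label{prop:main}
If the graphs of a minor-closed class $\cC$ have regular cascades of order $m$ and arbitrarily large height, then
$\cL(m-j,j)\subseteq\cC$ for some $j\in[m]$.
\end{proposition}

We first explain how this completes the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:easy}, it remains to prove (3)$\Rightarrow$(1). Assume (3). The graphs of $\cL(0,k)$ are
planar, so $\cC$ has bounded treewidth by Theorem~\ref{thm:grid}. For $m\geq k$, the class $\cL(m-j,j)$ includes
$\cL(k-j',j')$ with $j'=\min\{j,k\}$. So by Lemma~\ref{lem:regular} and Proposition~\ref{prop:main}, there is an
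$h$ such that no $G\in\cC$ has a $W$-rooted model of $\BB_h$ with $W$ $k$-connected in $G$.

Let $G\in\cC$, and let $W$ be a bag of the decomposition given by Lemma~\ref{lem:atomic}. Take the set $W'$ and the
path decomposition given by Theorem~\ref{thm:rooted} for $F=\BB_h$. In every bag, replace each vertex $v\notin W$
by the neighborhood of its component of $G-W$, which has fewer than $k$ vertices. We claim that this gives a path
decomposition of the torso of $W$.

A vertex $w\in W$ lies in a new bag exactly when the old bag meets the connected set formed by $w$ and the
components of $G-W$ adjacent to it. These bags are consecutive, because every component of $G-W'$ has its
neighborhood in one bag. The edges of $G[W]$ are still covered. Moreover, the neighborhood of every component of
$G-W$ lies in a new bag, since the component either meets $W'$ or is a component of $G-W'$. By
Lemma~\ref{lem:atomic}(b), the other edges of the torso are covered too. Hence $\spw_k(G)\leq2k|V(\BB_h)|$.
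\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $\alpha$ and $\beta$ that arise in Lemma~\ref{lem:strands} for arbitrarily large $h$. Since the sets $X_u$ are
nonempty, $\alpha+\beta\geq1$. If $\alpha\geq1$, keep one of the models and contract each of the others into a
vertex. These vertices and those of $I$ will be the hubs. Their number $a$ is $m-2\beta-1$ if $\alpha\geq1$, and
$m-2\beta$ if $\alpha=0$. Each hub is adjacent to the region of every leaf.

\medskip\noindent\textbf{Case 1.} $\beta=0$.
Add the region of each leaf to its branch set in the kept model. This shows that $\cC$ contains $\BB_h$ with $m-1$
further vertices adjacent to all leaves, for every $h$. Every forest has a model in some $\BB_h$ in which each
branch set contains a leaf. After subdividing the edges inside $X$, we see that $\cL(m-1,1)\subseteq\cC$.

\medskip
Now assume $\beta\geq1$. Consider a region that avoids the $\alpha$ models and is adjacent to all hubs. Partition it
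into $\beta$ connected sets, each containing the subpath of one strand. Choose a spanning tree $S$ of the quotient,
with vertex set $[\beta]$, and for each hub $z_i$ an adjacent part $\psi(i)$. We call $(S,\psi)$ the type of the
region. The number of types is bounded in terms of $m$. By Lemma~\ref{lem:strands}(a), any $N$ disjoint regions of
type $(S,\psi)$, together with the strands and the hubs, contract to the ladder of this type with $N$ columns, in
left-to-right order.

\medskip\noindent\textbf{Case 2.} $\beta\geq1$ and $\alpha\geq1$.
Color each leaf $u$ by the type of $R_u$ and by a part $r$ of $R_u$ adjacent to the branch set of $u$ in the kept
model. Apply Lemma~\ref{lem:ramsey}, and contract the branch set of each selected leaf into this part. We get
$\Lambda(S,\psi,r,\BB_n)\in\cC$ for some fixed $(S,\psi,r)$ and arbitrarily large $n$. Lemmas~\ref{lem:odd}
and~\ref{lem:peel} give $\cL(m-2\beta-1,2\beta+1)\subseteq\cC$.

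\medskip\noindent\textbf{Case 3.} $\beta\geq1$ and $\alpha=0$.
Now every region has a type. We find chords using the model $(B_u)_u$ of the cascade. Let $u$ be a node with at
least $2m+2$ levels below it, and let $v=u(01)^{m+1}$. Call a vertex of a strand in $R_u\setminus R_v$ \emph{early}
or \emph{late} according as it comes before or after $R_v$ on its strand. We claim that
\begin{equation}\label{eq:chord}
\parbox{0.85\textwidth}{$G[R_u\setminus R_v]$ has a path from an early vertex to a late vertex with no internal
vertex on a strand.}
\end{equation}
For $w=u(01)^i$ with $0\leq i\leq m$, the sets $D_w=B_{w00}\cup B_{w0}\cup B_w\cup B_{w1}$ are $m+1$ disjoint
connected subsets of $R_u$. One of them avoids $N(R_v)$. As it meets $R_{w1}$, which is disjoint from $R_v$, it also
avoids $R_v$. So $R_{w00}\cup D_w\cup R_{w1}$ is a connected subset of $R_u\setminus R_v$. It has early vertices in
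$R_{w00}$ and late vertices in $R_{w1}$. A shortest path from an early to a late vertex in this set
proves~\eqref{eq:chord}.

For binary words $x$, define
\[
u(\varepsilon)=\varepsilon,\qquad v(x)=u(x)(01)^{m+1},\qquad u(xc)=v(x)c,
\]
as long as the height permits. Let $Q_x$ be the path given by~\eqref{eq:chord} in $R_{u(x)}\setminus R_{v(x)}$. These
paths are pairwise disjoint. Color $x$ by the type of $R_{v(x)}$ and the strands containing the early and the late
end of $Q_x$. By Lemma~\ref{lem:ramsey}, there is a fixed color $(S,\psi,r,r')$ in which we find embeddings of
$\BB_n$ for arbitrarily large $n$.

Let $M$ be a noncrossing matching on $[N]$, and take such an embedding with $n\geq N$. The intervals of $M$ can be
completed to a binary bracketing of $[N]$. So we can choose images of leaves $x_1,\dots,x_N$, from left to right,
such that for every pair $p<p'$ of $M$, some node $x$ of the image lies above exactly $x_p,\dots,x_{p'}$ among them.
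Use $R_{v(x_1)},\dots,R_{v(x_N)}$ as columns. The path $Q_x$ avoids them all.

Contract strand $r$ forward from the early end of $Q_x$ into column $p$, and strand $r'$ backward from the late end
into column $p'$. These two subpaths lie in $R_{u(x)}$. The contractions for different pairs do not conflict: a pair
ending at $p$ and a pair starting at $p+1$ correspond to incomparable nodes, and so to disjoint regions. Therefore
$\Lambda(S,\psi,r,r',M)\in\cC$. Lemmas~\ref{lem:even} and~\ref{lem:peel} give $\cL(m-2\beta,2\beta)\subseteq\cC$.
\end{proof}

Corollary~\ref{cor:connected} follows by applying Theorem~\ref{thm:main}, with $q=0$, to the graphs that have none
of $H_1,\dots,H_k$ as a minor.

\section{Layered drawings of planar graphs}\label{sec:planar}

\begin{lemma}\label{lem:planar}
Every planar graph $H$ with $\fvs(H)=\tau$ is a subgraph of a graph that belongs to
$\cL(\max\{\tau-2b,0\},2b+1)$ for every $b\geq0$.
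\end{lemma}
\begin{proof}
This is clear if $\tau=0$. Otherwise, draw $H$ on the sphere, and let $F$ be a set of $\tau$ vertices such that
$H-F$ is a forest. We first add edges inside $F$ to make $F$ connected. Suppose that it is not. The complement of
the forest $H-F$ in the sphere is connected, so it contains an arc between two components of $H[F]$. Associate with
each component its vertices and their incident edges, and take a minimal subarc joining the sets associated with
two different components. Its interior lies in a face of $H$, and this face has vertices of both components on its
boundary. Join them by an edge and repeat.

Let $A$ be a spanning tree of $H[F]$. In successive rounds, remove two leaves of $A$, as long as it has at least
three vertices. After $i$ rounds, what is left is a subtree, and every vertex of $F$ is within distance $i$ of it.
Note also that when the outer vertices of a plane graph are deleted, their remaining neighbors become outer.

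If $\tau>2b$, let $X$ be the set of the $\tau-2b$ vertices left after $b$ rounds. As $X$ is connected, it lies in one
face of $H-X$, which we take as the unbounded face. The neighbors of $X$ are then outer. Deleting the outer vertices
$b$ times removes all of $F\setminus X$, and so leaves a forest.

If $\tau\leq2b$, then after at most $b-1$ rounds only a vertex or an edge is left. Take $X=\emptyset$, and take a face
incident with this vertex or edge as the unbounded face. Again, deleting the outer vertices $b$ times removes $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar} and Corollary~\ref{cor:sum}]
Let $\tau=\fvs(H)$ and $k=\tau+2$. For $j\in[k]$, put $b=\lfloor(j-1)/2\rfloor$. Then $2b+1\leq j$ and
$\max\{\tau-2b,0\}\leq k-j$. By Lemma~\ref{lem:planar}, some member of $\cL(k-j,j)$ contains $H$. So the
$H$-minor-free graphs satisfy (3) of Theorem~\ref{thm:main}. Now (1) is Corollary~\ref{cor:sum}, and (2) gives
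$g(H)\leq\tau+2$.

Assume $\tau\geq1$. Adding $\tau-1$ universal vertices to $\BB_h$ gives $\tau$-connected graphs of unbounded pathwidth,
all of whose minors have feedback vertex set number less than $\tau$. So $g(H)\geq\tau+1$, as observed in~\cite{MW}.

If $H$ is outerplanar, for instance a union of $\tau$ disjoint triangles, then $H\in\cL(\tau,1)$ and $H\in\cL(0,j)$ for
all $j\geq2$. So $g(H)=\tau+1$ by Corollary~\ref{cor:connected}.

Finally, let $H$ consist of $\tau$ disjoint copies of $K_{2,3}$. Adding $\tau-1$ universal vertices to $2$-connected
outerplanar graphs gives $(\tau+1)$-connected graphs of unbounded pathwidth. They are $H$-minor-free, since one copy
of $K_{2,3}$ would avoid the added vertices. So $g(H)=\tau+2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} is exact for unbreakable graphs, but for $k$-connected graphs Theorem~\ref{thm:planar} leaves
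one value of $k$ undecided. The reason is that the graphs of Proposition~\ref{prop:lower} cannot always be made
$k$-connected. For example, the graphs of $\cL(0,k)$ are planar, so none of them is $6$-connected.

\begin{problem}
Which planar graphs $H$ satisfy $g(H)=\fvs(H)+1$?
\end{problem}

We also do not bound $g(H)$ for nonplanar $H$, where the treewidth can be unbounded. Finally, our arguments are
qualitative. For $k=2$, the pathwidth in Corollary~\ref{cor:connected} is polynomial in the sizes of the excluded
graphs~\cite{HJMW}, and it would be interesting to know whether this holds for every fixed $k$.

\end{document}
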